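# The convex calibration dimension of classification with abstention

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $n$-class classification with abstention, an error costs $1$ and abstaining costs $\alpha$. We determine how many real-valued functions a convex M-estimator must fit to be consistent for this problem. For every $n\ge2$ and $\alpha\in(0,1)$, the answer is
$$\min\{\,n-1,\ 2\lceil \alpha/(1-\alpha)\rceil\,\}.$$
The best previous upper bounds were $\lceil\log_2 n\rceil$ for $\alpha\le 1/2$ and $n-1$ for $\alpha>1/2$. For $\alpha=1/2$ and large $n$, we also show that general convex surrogates, polyhedral surrogates and embeddings need exactly $2$, $3$ and $\lceil\log_2n\rceil$ dimensions respectively.

## 1. Introduction

### 1.1 The problem

Let $\Delta$ be the simplex of distributions on $[n]=\{1,\dots,n\}$, with vertices $e_y$. The *abstain loss* $\ell_\alpha$ has actions $r\in[n]\cup\{\bot\}$. Predicting a class costs $0$ if it is correct and $1$ otherwise, and the action $\bot$ costs $\alpha$. Throughout,
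$$\tau=1-\alpha,\qquad k=\Big\lceil\frac{\alpha}{1-\alpha}\Big\rceil,\qquad\text{so that}\qquad \frac1{k+1}\le\tau<\frac1k .$$
With the convention $p_\bot=\tau$, the expected cost of $r$ under $p\in\Delta$ is $1-p_r$. The set of optimal actions is $\gamma(p)=\arg\max_r p_r$.

A *convex surrogate of dimension $d$* is a family $L=(L_y)_{y\in[n]}$ of convex functions $L_y:C\to[0,\infty)$ on a convex set $C\subseteq\mathbb R^d$. Write
$$R_p(u)=\sum_{y\in[n]}p_yL_y(u),\qquad H(p)=\inf_C R_p,\qquad \Gamma(p)=\arg\min_C R_p .$$
The surrogate is *calibrated* if there is a link $\psi:C\to[n]\cup\{\bot\}$ such that, for every $p$ and every sequence with $R_p(u_j)\to H(p)$, we have $\psi(u_j)\in\gamma(p)$ for all large $j$. The least dimension of a calibrated convex surrogate is the *convex calibration dimension* $\operatorname{CCdim}(\ell_\alpha)$ of Ramaswamy and Agarwal [RA16].

Two subclasses have been studied extensively [FFW19, FFW20].

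- A surrogate on $\mathbb R^d$ is *polyhedral* if each $L_y$ is a maximum of finitely many affine functions.
- A surrogate on $\mathbb R^d$ *embeds* $\ell_\alpha$ if there are distinct points $a_r$ with $L_y(a_r)=\ell_\alpha(r,y)$ and $a_r\in\Gamma(p)\iff r\in\gamma(p)$. We use this notion only when every action is uniquely optimal for some $p$.

### 1.2 Previous results

Every loss on $n$ classes has a calibrated convex surrogate of dimension $n-1$, and this is optimal for classification without abstention [RA16].

Ramaswamy, Tewari and Agarwal [RTA18] constructed a polyhedral surrogate of dimension $\lceil\log_2n\rceil$ for $\alpha\le1/2$. They left $\alpha>1/2$ open. To my knowledge, nothing below $n-1$ was known in that range. The best known smooth surrogate had dimension $n-1$ even for $\alpha=1/2$; see [FFW19, §1], where the abstain loss is singled out as a case in which the bounds are far from tight.

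As for lower bounds, the feasible-subspace bound [RA16, Theorem 16] gives $\min\{n-1,k\}$. For $\alpha=1/2$, Finocchiaro, Frongillo and Waggoner proved a lower bound of $2$ for surrogates whose minima are attained [FFW21]. For embeddings they proved a lower bound of $3$ when $n\ge5$ [FFW20].

### 1.3 New results

**Theorem 1.** For all $n\ge2$ and $\alpha\in(0,1)$,
$$\operatorname{CCdim}(\ell_\alpha)=\min\{n-1,\,2k\}.$$
The minimum is attained by a continuously differentiable surrogate on all of $\mathbb R^d$, with a Borel link.

Thus two dimensions suffice for $\alpha\le1/2$, four for $\alpha\le2/3$, and six for $\alpha\le3/4$, however many classes there are.

Unless $1/\tau$ is an integer, quantile regression attains the optimum, with a regret bound that does not involve $n$.

**Theorem 2.** Let $\kappa=\lfloor1/\tau\rfloor$ and $\delta=\frac14\big(\tau-\frac1{\kappa+1}\big)>0$. There is an explicit surrogate of dimension $2\kappa$, a sum of smoothed quantile losses, and an explicit link such that for all $p$ and $u$,
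$$\max_rp_r-p_{\psi(u)}\le\frac2\delta\sqrt{2\big(R_p(u)-H(p)\big)}.$$

The last result shows that restricting to polyhedral surrogates can cost dimensions, and that restricting to embeddings can cost arbitrarily many more.

**Theorem 3.** Let $\alpha=1/2$ and $n\ge3$, so that $\operatorname{CCdim}(\ell_{1/2})=2$.

1. The least dimension of a convex surrogate that embeds $\ell_{1/2}$ is $\lceil\log_2n\rceil$.
2. There is a calibrated polyhedral surrogate of dimension $3$.
3. For all sufficiently large $n$, there is no calibrated polyhedral surrogate of dimension $2$.

### 1.4 Approach

By conditioning on events in the covariates, Dimitriadis, Fissler and Ziegel [DFZ22] reduce consistency of an M-estimator to consistency of its loss for a functional of a single conditional distribution. Losses known to elicit a functional then supply estimators, and obstructions for single distributions restrict all estimators.

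For classification, the corresponding equivalence is [RA16, Theorem 3]. It says that $L$ is calibrated if and only if there is a link such that, for every law of $(X,Y)$, predictors whose surrogate risks tend to the optimum have linked target risks tending to the optimum.

For the upper bounds, we estimate a different functional of the conditional distribution, built from quantiles, which determines the large atoms and their masses. For the lower bound, we show that the functional estimated by any convex loss has continuous approximate selections, and apply the Borsuk–Ulam theorem.

## 2. Preliminaries

Say that $p,q\in\Delta$ *conflict* if $\gamma(p)\cap\gamma(q)=\emptyset$. Say that $L$ *confuses* $p$ and $q$ if $R_p$ and $R_q$ have a common minimizing sequence. A calibrated surrogate confuses no conflicting pair.

**Lemma 4.** Let $L$ be a convex surrogate.

(a) $H$ is continuous. If $p^j\to p$ and $R_{p^j}(u_j)-H(p^j)\to0$, then $R_p(u_j)\to H(p)$.

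(b) For every $\eta>0$ there is a continuous $f:\Delta\to C$ with $R_p(f(p))<H(p)+\eta$ for all $p$.

(c) If a compact set $\mathcal K\subseteq\Delta^2$ contains no confused pair, there is a continuous $f:\Delta\to C$ with $f(p)\neq f(q)$ for all $(p,q)\in\mathcal K$.

(d) If $p$ and $q$ are confused, then $\Gamma(\frac{p+q}2)=\Gamma(p)\cap\Gamma(q)$.

*Proof.* (a) As an infimum of linear functions, $H$ is upper semicontinuous. Put $t_j=\min\{p^j_y/p_y:y\in[n],\,p_y>0\}$. Then $t_j\to1$, and $R_{p^j}\ge t_jR_p$ because $L\ge0$. This gives lower semicontinuity, and also $\limsup R_p(u_j)\le H(p)$.

(b) The sets $\{p:R_p(u)<H(p)+\eta\}$, $u\in C$, form an open cover of $\Delta$. Take a finite subcover, indexed by points $u_i$, and a subordinate partition of unity $(\phi_i)$. By convexity, $f=\sum_i\phi_iu_i$ works.

(c) Otherwise, the maps from (b) with $\eta=1/j$ take equal values on some pairs $(p^j,q^j)\in\mathcal K$. By (a), any limit point of these pairs is confused.

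(d) A common minimizing sequence shows that $H(\frac{p+q}2)=\frac12(H(p)+H(q))$. The claim follows. ∎

## 3. The lower bound in Theorem 1

The argument is modelled on the Borsuk–Ulam proof of the van Kampen–Flores theorem; see [Mat03].

Let $N=\min\{n,2k+1\}$ and
$$\Sigma=\Big\{x\in\mathbb R^N:\sum_yx_y=0,\ \|x\|_2=1\Big\},$$
a sphere of dimension $N-2$. We construct a continuous map $P$ from $\Sigma$ to the distributions supported on $[N]$ such that $P(x)$ and $P(-x)$ always conflict. Classes outside $[N]$ are never optimal for these distributions.

*Case $N\tau\le1$.* Put $P(x)_y=(1+x_y)/N$. The largest coordinate exceeds $1/N\ge\tau$. So $\bot$ is not optimal, and every optimal class has $x_y>0$. Hence $P(x)$ and $P(-x)$ conflict.

*Case $N\tau>1$.* Let $z$ be obtained from $x$ by subtracting the median of its coordinates, using the average of the two middle values if $N$ is even. The map $x\mapsto z$ is continuous, odd and never zero. At most $\lfloor N/2\rfloor\le k$ coordinates of $z$ are positive. Put
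$$a_y=\frac{(z_y)_+}{\|z\|_\infty},\qquad P(x)_y=\frac{a_y}k+\frac1N\Big(1-\frac1k\sum_{t}a_t\Big).$$
This is a distribution because $\sum_t a_t\le k$.

If $z_y\le0$, then $P(x)_y\le1/N<\tau$. So no class is optimal for both $P(x)$ and $P(-x)$. For at least one of $\pm x$, some $a_y$ equals $1$. That distribution has a coordinate at least $1/k>\tau$, so $\bot$ is not optimal for it. Again the pair conflicts.

Now let $L$ be calibrated, of dimension $d$. By Lemma 4(c), there is a continuous $f$ with $f(P(x))\ne f(P(-x))$ for all $x\in\Sigma$. The Borsuk–Ulam theorem says that every continuous map $S^{N-2}\to\mathbb R^{N-2}$ identifies two antipodal points. Therefore
$$d\ge N-1=\min\{n-1,2k\}.\qquad∎$$

## 4. Quantile regression: proof of Theorem 2

Spread the mass $p_y$ uniformly over $[y-1,y]$. This is the jittering device of Machado and Santos Silva [MS05]. Two quantiles that fall in the same unit interval then reveal its mass.

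Let $G$ be the distribution function of the jittered law. It is $1$-Lipschitz and has slope $p_y$ on $[y-1,y]$. Average the usual quantile loss [KB78] over the jitter:
$$Q_\beta(t,y)=\int_{y-1}^y\big(\mathbf 1\{z\le t\}-\beta\big)(t-z)\,dz .$$
For $\beta\in(0,1)$ this function of $t$ is nonnegative, convex and $C^1$. Its expectation under $p$ has derivative $G(t)-\beta$.

**Surrogate.** For $1\le i\le\kappa$, put $\beta_i^\pm=\frac i{\kappa+1}\pm\delta$. These levels lie in $(0,1)$ because $\tau\le1/\kappa$. Define
$$L_y(u)=\sum_{i=1}^\kappa\Big(Q_{\beta_i^-}(u_i^-,y)+Q_{\beta_i^+}(u_i^+,y)\Big).$$

**Link.** Whenever $y-1<u_i^-<u_i^+<y$ for a class $y$, propose $y$ with score $2\delta/(u_i^+-u_i^-)$. Always propose $\bot$ with score $\tau$. Let $\psi(u)$ be a proposal of highest score, with ties broken in a fixed order.

**Regret.** Put $\zeta=\delta^{-1}\sqrt{2(R_p(u)-H(p))}$. We must bound the regret by $2\zeta$, so we may assume $\zeta<1$.

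Since $G$ is $1$-Lipschitz, a unit gradient step in the coordinate $u_i^\pm$ lowers $R_p$ by at least $\frac12(G(u_i^\pm)-\beta_i^\pm)^2$. Hence
$$|G(u_i^\pm)-\beta_i^\pm|\le\zeta\delta. \tag{1}$$
If pair $i$ proposes $y$, then $p_y(u_i^+-u_i^-)=G(u_i^+)-G(u_i^-)$. By (1), every proposal $r$ with score $\hat p$ satisfies
$$(1-\zeta)\hat p\le p_r\le(1+\zeta)\hat p. \tag{2}$$

Next, every class with $p_y\ge\tau$ is proposed. The interval $[G(y-1),G(y)]\subseteq[0,1]$ has length at least $\frac1{\kappa+1}+4\delta$. Its midpoint is therefore within $\frac1{2(\kappa+1)}$ of $\frac i{\kappa+1}$ for some $1\le i\le\kappa$. So the interval contains $\frac i{\kappa+1}\pm2\delta$, and (1) gives $y-1<u_i^-<u_i^+<y$.

In particular, an optimal action is proposed. By (2),
$$p_{\psi(u)}\ge\frac{1-\zeta}{1+\zeta}\max_rp_r\ge\max_rp_r-2\zeta.\qquad∎$$

By Jensen's inequality and Lemma 4(b), the same bound holds between the two excess risks under any law of $(X,Y)$.

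If $1/\tau$ is not an integer, then $\kappa=k$. The squared loss $\sum_{i<n}(u_i-\mathbf 1\{y=i\})^2$ estimates all of $p$ and is calibrated in dimension $n-1$ [RA16]. So Theorem 1 is proved except at $\alpha=\frac12,\frac23,\frac34,\dots$, where Theorem 2 uses $2k+2$ dimensions.

## 5. Dimension $2k$ for every cost

Put $h=1/(k+1)$. We construct one surrogate on $\mathbb R^{2k}$ that is calibrated whenever $\tau\ge h$.

**Proposition 5.** There are nonnegative, convex, coercive $C^1$ functions $L_1,\dots,L_n$ on $\mathbb R^{2k}$ with the following properties.

(a) If $u\in\Gamma(p)\cap\Gamma(q)$ and $q_y>h$, then $p_y=q_y$.

(b) Suppose that $q^j\to q$ and $u^j\to u$, with $u^j\in\Gamma(q^j)$ and $q^j_y>h$ for all $j$. If $u\in\Gamma(p)$, then $p_y=q_y$.

Part (b) is needed because correct decoding of exact minimizers does not by itself imply calibration; see [KTKF25].

### 5.1 Proposition 5 completes Theorem 1

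Let $r(q)=\bot$ if $\bot\in\gamma(q)$, and otherwise let $r(q)$ be the smallest optimal class. Let $V_r$ be the closure of $\bigcup_{q:\,r(q)=r}\Gamma(q)$. Define $\psi(u)$ as the first $r$ that minimizes $\operatorname{dist}(u,V_r)$. This link is Borel.

Let $(u_j)$ be a minimizing sequence for $R_p$, and suppose $\psi(u_j)=r$ infinitely often. We show that $r\in\gamma(p)$. By coercivity, a subsequence with $\psi(u_j)=r$ converges to some $u\in\Gamma(p)\subseteq V_{r(p)}$. Along it, $\operatorname{dist}(u_j,V_r)\le\|u_j-u\|$, so $u\in V_r$.

Choose $q^j\to q$ with $r(q^j)=r$, and $u^j\in\Gamma(q^j)$ with $u^j\to u$. Then $u\in\Gamma(q)$ and $r\in\gamma(q)$. By (a) and $\tau\ge h$,
$$\max_{r'}p_{r'}=\max_{r'}q_{r'}=q_r,$$
where the maxima include $\bot$. It remains to check that $p_r=q_r$. This is trivial for $r=\bot$. If $r$ is a class, then $q^j_r>\tau\ge h$, and (b) applies. ∎

### 5.2 The construction

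Write $u=(v_1,\dots,v_k)$, with *blocks* $v_i=(m_i,s_i)\in\mathbb R^2$. Each block is a location–scale M-estimator in the spirit of Huber's concomitant scale [Hub81]. The coordinate $m_i$ locates the $ih$-quantile, and $s_i$ helps to measure the atom there. Small terms coupling adjacent blocks prevent this information from being lost in the limit in (b).

Fix $M=n+kn/(2h)$ and $\varepsilon=1/(100M^2)$. Define
$$S(a,b,w)=\max_{0\le\theta\le1}\big\{\theta a+(1-\theta)b+\theta(1-\theta)w\big\}.$$
This function is convex and nondecreasing in each argument. For $w>0$, the unique maximizer $\theta$ is $\frac12+\frac{a-b}{2w}$ clipped to $[0,1]$. There $S$ is $C^1$, with gradient $(\theta,1-\theta,\theta(1-\theta))$.

Put
$$w(s)=\tfrac14+\varepsilon\log(1+e^s),\qquad c_t(m)=m^2-(m-t)(m-t-\tfrac12).$$
The function $c_t$ is affine with slope $2t+\frac12$, and $c_t(m)\le m^2+\frac1{16}$. With sums running over classes $y$, define
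$$E_x^+(m,s)=\frac\varepsilon2\sum_{y>x}\big(c_y(m)-s\big)_+^2,\qquad E_x^-(m,s)=\frac\varepsilon2\sum_{y<x}\big(c_{y-1/2}(m)-s\big)_+^2 .$$
The loss for class $x$ is
$$
\begin{aligned}
L_x(u)={}&\sum_{i=1}^k\Big[S\big(m_i-x+E_x^-(v_{i-1}),\,E_x^+(v_{i+1}),\,w(s_i)\big)-ih(m_i-x)+\tfrac12(m_i^2-s_i)_+^2\Big]\\
&+E_x^+(v_1)+E_x^-(v_k),
\end{aligned}
$$
where $E_x^-(v_0)$ and $E_x^+(v_{k+1})$ mean $0$.

Each $L_x$ is convex and $C^1$. Since $S\ge\max(a,b)$, the $i$th bracket is at least
$$h|m_i-x|+\tfrac12(m_i^2-s_i)_+^2 .$$
Since $S\ge\frac{a+b}2+\frac w4$, the bracket also tends to infinity as $s_i\to+\infty$ with $m_i$ bounded. So $L_x$ is nonnegative and coercive.

When every block equals $(0,1)$, we have $L_x=kx/2$. Comparing with this point shows that every minimizer of every $R_p$ has $|m_i|\le M$.

### 5.3 Proof of Proposition 5

**Step 1: stationarity and its consequences.** Let $u\in\Gamma(p)$, and write $F(y)=\sum_{x\le y}p_x$. Let $\theta_{x,i}$ be the maximizer in the $i$th copy of $S$ in $L_x(u)$. Set $\theta_{x,0}=0$ and $\theta_{x,k+1}=1$. Put
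$$\pi_i=(m_i^2-s_i)_+,\qquad\lambda_{y,i}=\varepsilon\big(c_y(m_i)-s_i\big)_+,\qquad\rho_{y,i}=\varepsilon\big(c_{y-1/2}(m_i)-s_i\big)_+ .$$
These quantities depend only on $u$. The following ones also depend on $p$:
$$N_i=\sum_xp_x\theta_{x,i},\qquad\sigma_i=\sum_xp_x\theta_{x,i}(1-\theta_{x,i}),$$
$$A_{y,i}=\sum_{x<y}p_x(1-\theta_{x,i-1}),\qquad B_{y,i}=\sum_{x>y}p_x\theta_{x,i+1}.$$
Setting the derivatives of $R_p$ in $s_i$ and $m_i$ to zero gives
$$w'(s_i)\,\sigma_i=\pi_i+\sum_y\big(\lambda_{y,i}A_{y,i}+\rho_{y,i}B_{y,i}\big), \tag{3}$$
$$ih-N_i=2m_i\pi_i+\sum_y\big((2y+\tfrac12)\lambda_{y,i}A_{y,i}+(2y-\tfrac12)\rho_{y,i}B_{y,i}\big). \tag{4}$$

All terms on the right of (3) are nonnegative, and $0<w'<\varepsilon$. So $\pi_i\le\varepsilon/4$, and therefore
$$s_i\ge m_i^2-\varepsilon/4,\qquad w'(s_i)\ge\varepsilon/3,\qquad\lambda_{y,i},\rho_{y,i}\le\varepsilon,\qquad E_x^\pm(v_i)\le n\varepsilon. \tag{5}$$
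Thus the difference $a-b$ that determines $\theta_{x,i}$ is within $n\varepsilon$ of $m_i-x$. In particular, $\theta_{x,i}$ is nonincreasing in $x$.

Comparing (4) with (3), and using $(2M+1)\varepsilon\le\frac12$, we obtain
$$|N_i-ih|\le\sigma_i/2. \tag{6}$$
Now $N_i-\sigma_i=\sum_xp_x\theta_{x,i}^2$ and $N_i+\sigma_i=\sum_xp_x(2\theta_{x,i}-\theta_{x,i}^2)$. Hence
$$p\{x:\theta_{x,i}=1\}\le ih\le p\{x:\theta_{x,i}>0\}. \tag{7}$$
Both (6) and (7) also hold trivially for $i=0$ and $i=k+1$.

Say that block $i$ *sits at* the class $y$ if $|m_i-y|\le\frac13$ and $s_i\le m_i^2+\frac1{16}$. This is a closed condition on $u$. The second inequality alone gives $w(s_i)+n\varepsilon\le\frac13$. If block $i$ sits at $y$, then
$$\theta_{x,i}=1\ \ (x<y),\qquad\theta_{x,i}=0\ \ (x>y),\qquad\lambda_{x,i}=\rho_{x,i}=0\ \ (x\ne y). \tag{8}$$
For the last assertion, note that $(m_i-t)(m_i-t-\frac12)\ge\frac19$ when $t\ge y+\frac12$ or $t\le y-1$, and use (5).

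Say that block $i$ *splits* $y$ under $p$ if $p_y>0$ and $0<\theta_{y,i}<1$. In that case $\sigma_i>0$, so (3) forces $s_i\le m_i^2+\frac1{16}$. Also $|m_i-y|\le w(s_i)+n\varepsilon\le\frac13$. So a block that splits $y$ sits at $y$, and each block splits at most one class.

Together with monotonicity in $x$, this gives $\sum_{x\le y}p_x\theta_{x,i}=\min\{F(y),N_i\}$. Consequently
$$A_{y,i}=\big(F(y-1)-N_{i-1}\big)_+,\qquad B_{y,i}=\big(N_{i+1}-F(y)\big)_+. \tag{9}$$

**Step 2: every class with $p_y>h$ is split.** There is an $i\in[k]$ with $F(y-1)<ih<F(y)$. If $\theta_{y,i}=1$, then monotonicity and (7) give $F(y)\le ih$. If $\theta_{y,i}=0$, they give $ih\le F(y-1)$. So block $i$ splits $y$.

**Step 3: a minimizer determines the mass of every split class.** Let $u\in\Gamma(p)\cap\Gamma(\tilde p)$. Mark the quantities belonging to $\tilde p$ with a tilde, and put $\nu=\max_i|\tilde N_i-N_i|$.

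If block $i$ splits no class under either distribution, then $N_i=\tilde N_i=ih$ by (6).

Otherwise, block $i$ sits at a class $y$ with $\theta=\theta_{y,i}\in(0,1)$. Drop the subscripts $y,i$ from $A,B,\lambda,\rho$. By (8), $N_i=F(y-1)+\theta p_y$, so (9) becomes
$$A=(N_i-N_{i-1}-\theta p_y)_+,\qquad B=(N_{i+1}-N_i-(1-\theta)p_y)_+ .$$
The same formulas hold for $\tilde p$. For this block we may assume by symmetry that $\tilde p_y\ge p_y$. Then
$$\tilde A-A\le2\nu,\qquad\tilde B-B\le2\nu. \tag{10}$$
Subtracting the two instances of (3) gives
$$\lambda(\tilde A-A)+\rho(\tilde B-B)=w'(s_i)\,\theta(1-\theta)(\tilde p_y-p_y)\ge0. \tag{11}$$
By (5) and (10), the positive parts of the two terms on the left sum to at most $4\varepsilon\nu$. By (11), so do their negative parts. Hence
$$\lambda|\tilde A-A|+\rho|\tilde B-B|\le8\varepsilon\nu .$$
Subtracting the two instances of (4) now gives $|\tilde N_i-N_i|\le8(2n+1)\varepsilon\nu$.

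This bound holds for every block, and $8(2n+1)\varepsilon<1$. So $\nu=0$. Then (10) and (11) force $\tilde p_y=p_y$ for every split class. Together with Step 2, this proves (a).

**Step 4: a uniform margin.** Let $u\in\Gamma(p)$ and $p_y>h$, and let block $i$ split $y$. Use the abbreviations of Step 3. We claim that
$$\theta\ge\tfrac34\ \Rightarrow\ \lambda\ge\varepsilon/25,\qquad\qquad\theta\le\tfrac14\ \Rightarrow\ \rho\ge\varepsilon/25. \tag{12}$$

Suppose $\theta\ge\frac34$. Then $m_i-y\ge\frac12w(s_i)-n\varepsilon$, so $m_i-y\in[\frac1{10},\frac13]$. It follows that
$$c_y(m_i)\ge m_i^2+\tfrac1{25},\qquad c_{y-1/2}(m_i)\le m_i^2-\tfrac3{50}.$$
The second inequality and (5) give $\rho=0$. If $\pi_i>0$, the first gives the claim.

So assume $\pi_i=0$, and put $b=(1-\theta)p_y=F(y)-N_i$. Then $\sigma_i=\theta b$, and (3) and (5) give
$$\lambda A\ge\varepsilon b/4>0 .$$
Since $A>0$, some $x<y$ with $p_x>0$ has $\theta_{x,i-1}<1$. By Step 1, $\theta_{z,i-1}=0$ for all $z\ge y$, and hence $\sigma_{i-1}\le A$. Using (9), (6) and $p_y>h$,
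$$A\le F(y-1)-(i-1)h+\tfrac A2<F(y)-ih+\tfrac A2\le\tfrac{3b}2+\tfrac A2 .$$
Thus $A<3b$ and $\lambda>\varepsilon/12$.

The case $\theta\le\frac14$ is the mirror image. Here $y-m_i\in[\frac1{10},\frac13]$ and $\lambda=0$, and $\pi_i>0$ gives $\rho\ge\varepsilon/25$. If $\pi_i=0$, put $a=\theta p_y=N_i-F(y-1)$. Then $\rho B\ge\varepsilon a/4>0$ and $\sigma_{i+1}\le B$, so
$$B\le(i+1)h-F(y)+\tfrac B2<ih-F(y-1)+\tfrac B2\le\tfrac{3a}2+\tfrac B2 .$$
Thus $\rho>\varepsilon/12$. This proves (12).

**Step 5: proof of (b).** Passing to a subsequence, one fixed block $i$ of $u^j$ splits $y$ under $q^j$. In the limit, $u\in\Gamma(q)$, $q_y\ge h$, and block $i$ of $u$ sits at $y$. Let $u\in\Gamma(p)$, and evaluate the quantities of Step 1 at $(u,p)$.

- If $0<\theta_{y,i}<1$, then block $i$ splits $y$ under $q$, and Step 3 gives $p_y=q_y$.
- If $\theta_{y,i}=1$, then (12) and continuity give $\lambda_{y,i}>0$. By (8), $\sigma_i=0$. So $F(y)=N_i=ih$ by (6), and $A_{y,i}=0$ by (3). The latter says that $\theta_{x,i-1}=1$ for all $x<y$ with $p_x>0$. By (7), $F(y-1)\le(i-1)h$. Hence $p_y\ge h$.
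- If $\theta_{y,i}=0$, then in the same way $\rho_{y,i}>0$, $F(y-1)=ih$ and $B_{y,i}=0$. By (7), $F(y)\ge(i+1)h$. Hence $p_y\ge h$.

In the last two cases, both $p_y$ and $q_y$ are at least $h$. Either both equal $h$, or one exceeds $h$ and (a) applies. So $p_y=q_y$. ∎

## 6. Embeddings and polyhedral surrogates: proof of Theorem 3

Now $\alpha=1/2$. Write $\mu_{yz}=(e_y+e_z)/2$, so that $\gamma(\mu_{yz})=\{y,z,\bot\}$. Let $J$ be rotation of $\mathbb R^2$ by a right angle.

We use a standard fact about convex surrogates on $\mathbb R^d$. If $u\in\Gamma(p)$, there are subgradients $g_x\in\partial L_x(u)$ with $\sum_xp_xg_x=0$. Summing the subgradient inequalities shows that, for every $u'\in\Gamma(p)$ and every $x$ with $p_x>0$,
$$L_x(u')-L_x(u)=g_x\cdot(u'-u),\qquad\text{and hence}\qquad g_x\in\partial L_x(u'). \tag{13}$$

### 6.1 Embeddings

The surrogate of [RTA18], rescaled, is an embedding in dimension $\lceil\log_2n\rceil$ [FFW19].

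Conversely, take an embedding in $\mathbb R^d$, translated so that $a_\bot=0$. For classes $y\ne z$ we have $0\in\Gamma(\mu_{yz})$. So there is $\xi\in\partial L_y(0)$ with $-\xi\in\partial L_z(0)$. For every class $x$, the subgradient inequalities give
$$\tfrac12-\mathbf 1\{x\ne z\}\le\xi\cdot a_x\le\mathbf 1\{x\ne y\}-\tfrac12 .$$
Thus all of $a_1,\dots,a_n$ lie between two distinct parallel hyperplanes, one through $a_y$ and one through $a_z$.

A set with this property for every pair of its points is called *antipodal*. By the theorem of Danzer and Grünbaum [DG62], an antipodal set in $\mathbb R^d$ has at most $2^d$ points. So $d\ge\lceil\log_2n\rceil$. ∎

### 6.2 A polyhedral surrogate in dimension three

Choose distinct unit vectors $c_1,\dots,c_n\in\mathbb R^2$. Put
$$b_y=(c_y,0),\qquad w_y=(Jc_y,1),\qquad d_{yz}=\frac{c_z-c_y}{\|c_z-c_y\|}.$$
For a small $\eta>0$, define
$$\xi_{yz}=(d_{yz},\,-d_{yz}\cdot Jc_y)+6\eta\,\frac{w_y-w_z}{\|w_y-w_z\|^2}.$$
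Since $d_{yz}\cdot Jc_y=d_{yz}\cdot Jc_z$ and $\|w_y\|=\|w_z\|$, we have $\xi_{zy}=-\xi_{yz}$ and $\xi_{yz}\cdot w_y=3\eta$. Let
$$L_y(u)=\max\Big\{\eta\|u-b_y\|_1,\ \max_{z\neq y}\xi_{yz}\cdot(u-b_y)\Big\}.$$

No three of the $c_y$ are collinear. So when $\eta=0$ and $z\ne y$, the piece $\xi_{zy}\cdot(u-b_z)$ is the unique largest piece of $L_z$ at $u=b_y$. Fix $\eta,r>0$ so small that this remains true on the balls $B(b_y,2r)$ and these balls are disjoint. Let $\psi=y$ on $B(b_y,r)$, and let $\psi=\bot$ elsewhere.

Suppose $\psi(u)=y\notin\gamma(p)$, so that $p_y<\frac12$. Move from $u$ to $u+\frac r2w_y$. This raises $L_y$ by at most $3\eta r/2$ and lowers every other $L_z$ by exactly that amount. Therefore
$$R_p(u)-H(p)\ge\tfrac32\eta r(1-2p_y).$$

Suppose $\psi(u)=\bot\notin\gamma(p)$, so that some $p_y>\frac12$. For $z\ne y$,
$$L_z(u)-L_z(b_y)\ge\xi_{zy}\cdot(u-b_y)\ge-L_y(u).$$
Therefore $R_p(u)-H(p)\ge(2p_y-1)L_y(u)\ge\eta r(2p_y-1)$.

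Both bounds are positive and independent of $u$. So $L$ is calibrated. ∎

### 6.3 No polyhedral surrogate in dimension two

Suppose $L$ is a calibrated polyhedral surrogate on $\mathbb R^2$, and $n$ is large. Each $\Gamma(p)$ is the projection of a nonempty face of the polyhedron $\{(u,t):t\ge L(u)\}$. So there is a finite set $V$ that meets every $\Gamma(p)$.

**Step 1: each class has a fixed direction.** Fix $y$. Let $W=\{p\in\Delta:p_y=\frac12\}$ and $\chi=2e_y-\mathbf 1$, so that $W$ spans $\chi^\perp$.

A *rung* is a pair $u,u'\in V$ with $L(u')-L(u)=t\chi$ for some $t\neq0$. Its *direction* is $(u'-u)/t$. Let $W_w$ be the closed set of $p\in W$ for which $\Gamma(p)$ contains a rung of direction $w$. We claim that $W_w=W$ for some $w$.

First, the finitely many sets $W_w$ cover $W$. Consider $p\in\operatorname{relint}W$ such that every difference $L(u')-L(u)$, with $u,u'\in V$, that is orthogonal to $p$ is a multiple of $\chi$. Such points are dense in $W$. Approach $p$ by distributions with $\gamma=\{y\}$, and also by distributions with $\gamma=\{\bot\}$. Since $V$ is finite, there are $u,u'\in V\cap\Gamma(p)$ that are also minimizers for a distribution of the first and second kind respectively. Calibration gives $L(u)\ne L(u')$, so they form a rung. The covering follows by closedness.

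Suppose no $W_w$ equals $W$. Since $\operatorname{relint}W$ is connected, it contains a point $p\in W_w\cap W_{w'}$ with $w\neq w'$. Take subgradients $g_x$ at $p$ as in (13). Then
$$g_x\cdot w=g_x\cdot w'=\chi_x\qquad\text{for all }x .$$
All $g_x$ lie on the line $(w-w')^\perp$, so $g_x=\chi_xg_y$. Hence $\sum_xq_xg_x=0$ for every $q\in W$, which gives $\Gamma(p)\subseteq\Gamma(q)$. So $W_w=W$ after all.

Choose a direction $w_y$ with $W_{w_y}=W$. For $y\neq z$, let
$$K_{yz}=K_{zy}=\operatorname{conv}\big(V\cap\Gamma(\mu_{yz})\big).$$
This polytope contains segments parallel to $w_y$ and to $w_z$. By (13), there are vectors $\xi_{yz}=-\xi_{zy}$ with
$$\xi_{yz}\in\partial L_y(u)\ \text{ for all }u\in K_{yz},\qquad\xi_{yz}\cdot w_y=1,\qquad\xi_{yz}\cdot w_z=-1. \tag{14}$$

By (14), no $w_y$ is a positive multiple of another. Keep at least half of the classes, so that their directions lie in an open half-plane, and order them by angle. The retained directions are pairwise linearly independent. So each retained $K_{yz}$ has nonempty interior.

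**Step 2: passing to a homogeneous set.** Consider the following pairs of distributions:

- $(e_y,q)$ with $q_y=0$;
- pairs in $[e_x,e_z]\times[e_y,e_t]$, where $x,y,z,t$ are distinct and $K_{xz}\cap K_{yt}=\emptyset$.

All of these pairs conflict, except those of the form $(\mu_{xz},\mu_{yt})$. If such a pair were confused, Lemma 4(d) would put a point of $V$ in $K_{xz}\cap K_{yt}$. So Lemma 4(c) gives a continuous $f:\Delta\to\mathbb R^2$ that separates all the listed pairs.

On the convex face $\{q:q_y=0\}$, choose a continuous argument $\vartheta_y(q)$ of the nonzero vector $f(q)-f(e_y)$. For $y<z$,
$$\vartheta_y(e_z)-\vartheta_z(e_y)=\pi\nu_{yz}$$
for an odd integer $\nu_{yz}$.

Write $|K|_y$ for the length of the interval $\{Jw_y\cdot u:u\in K\}$. Colour the retained classes as follows:

- colour pairs $y<z$ by $\nu_{yz}\bmod4$;
- colour triples $x<y<z$ by whether $\xi_{xy}=\xi_{xz}$ and whether $\xi_{zx}=\xi_{zy}$;
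- colour quadruples $x<y<z<t$ by which of the following hold:

$$|K_{xz}|_x<\tfrac12|K_{yt}|_x,\quad|K_{yt}|_y<\tfrac12|K_{xz}|_y,\quad|K_{xz}|_z<\tfrac12|K_{yt}|_z,\quad|K_{yt}|_t<\tfrac12|K_{xz}|_t. \tag{15}$$

By Ramsey's theorem, once $n$ exceeds an absolute constant, there are eight classes on which all three colourings are constant. Call them $1<\dots<8$, and work only with them.

**Step 3: $K_{xz}$ meets $K_{yt}$ whenever $x<y<z<t$.** Otherwise $f(q)-f(p)$ never vanishes on the square $[e_x,e_z]\times[e_y,e_t]$. Its argument then has total change zero around the boundary. Adding the changes along the four sides gives
$$\nu_{xt}-\nu_{xy}-\nu_{yz}-\nu_{zt}=0 .$$
These four integers are odd and congruent modulo $4$. So the left side is $2$ modulo $4$, a contradiction.

**Step 4: $\xi_{xy}\ne\xi_{xz}$ and $\xi_{zx}\neq\xi_{zy}$ whenever $x<y<z$.** Suppose $\xi_{xy}=\xi_{xz}$ for one triple, and hence for all. Then $\xi_{12}=\xi_{13}=\xi_{14}$ and $\xi_{23}=\xi_{24}$. By (14), both $\xi_{12}$ and $\xi_{23}$ take the value $-1$ on the basis $w_3,w_4$, so they are equal. But they take the values $-1$ and $1$ on $w_2$. The other assertion follows by reversing the order.

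**Step 5: all four inequalities in (15) hold.** For the first, fix $x=1$, $y=2$, $t=8$, and let $z$ range over $3,\dots,7$. The five vectors $\xi_{xz}$ are distinct by Step 4. By (14), they differ by multiples of $Jw_x$.

By monotonicity of $\partial L_x$, the five intervals $\{Jw_x\cdot u:u\in K_{xz}\}$ can be ordered so that each lies weakly to the left of the next. By Step 3, each meets the interval $I=\{Jw_x\cdot u:u\in K_{yt}\}$, which has positive length. So the middle three lie inside $I$, and one of them has length at most $|I|/3$. The first inequality therefore holds for one quadruple, and by homogeneity for all.

The other three follow in the same way, by varying $t$, $x$ and $y$ respectively over five values.

**Step 6: contradiction.** Fix $x<y<z<t$. For $w\in\mathbb R^2$, let $\mathcal N_1(w)$ and $\mathcal N_2(w)$ be the lengths of the images of $K_{xz}$ and $K_{yt}$ under $u\mapsto Jw\cdot u$. These are norms on $\mathbb R^2$. By John's ellipsoid theorem, there are Euclidean norms with
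$$\|\cdot\|_{(j)}\le\mathcal N_j\le\sqrt2\,\|\cdot\|_{(j)},\qquad j=1,2 .$$
By (15), the quadratic form $\|\cdot\|_{(1)}^2-\|\cdot\|_{(2)}^2$ has signs $-,+,-,+$ at $w_x,w_y,w_z,w_t$. These vectors are ordered by angle in an open half-plane, so the form vanishes on three distinct lines through the origin. A nonzero quadratic form on $\mathbb R^2$ vanishes on at most two. ∎

## 7. Remarks

The *convex elicitation complexity* of [FFW21] asks only that minima be attained and that exact minimizers link to optimal actions. By Lemma 4(d), such a surrogate also confuses no conflicting pair. Section 3 therefore applies to it, and this complexity too equals $\min\{n-1,2k\}$.

As is standard for calibration dimension, the results concern consistency over all measurable predictors. They do not assert that the low-dimensional regression functions are easy to approximate within a given model class. The threshold on $n$ in Theorem 3(3) comes from Ramsey's theorem and has not been optimized.

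## References

- [DFZ22] T. Dimitriadis, T. Fissler, J. Ziegel. Characterizing M-estimators. arXiv preprint, 2022.
- [DG62] L. Danzer, B. Grünbaum. Über zwei Probleme bezüglich konvexer Körper von P. Erdös und von V. L. Klee. *Math. Z.* 79 (1962), 95–99.
- [FFW19] J. Finocchiaro, R. Frongillo, B. Waggoner. An embedding framework for consistent polyhedral surrogates. *NeurIPS* 2019; arXiv:1907.07330. Extended version in *JMLR* 25 (2024).
- [FFW20] J. Finocchiaro, R. Frongillo, B. Waggoner. Embedding dimension of polyhedral losses. *COLT* 2020, PMLR 125, 1558–1585.
- [FFW21] J. Finocchiaro, R. Frongillo, B. Waggoner. Unifying lower bounds on prediction dimension of convex surrogates. *NeurIPS* 2021; arXiv:2102.08218.
- [Hub81] P. J. Huber. *Robust Statistics*. Wiley, 1981.
- [KB78] R. Koenker, G. Bassett. Regression quantiles. *Econometrica* 46 (1978), 33–50.
- [KTKF25] D. Khurana, A. Thilagar, D. Kimpara, R. Frongillo. Consistency conditions for differentiable surrogate losses. arXiv:2505.13760, 2025.
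- [Mat03] J. Matoušek. *Using the Borsuk–Ulam Theorem*. Springer, 2003.
- [MS05] J. A. F. Machado, J. M. C. Santos Silva. Quantiles for counts. *JASA* 100 (2005), 1226–1237.
- [RA16] H. G. Ramaswamy, S. Agarwal. Convex calibration dimension for multiclass loss matrices. *JMLR* 17 (2016); arXiv:1408.2764.
- [RTA18] H. G. Ramaswamy, A. Tewari, S. Agarwal. Consistent algorithms for multiclass classification with an abstain option. *Electron. J. Statist.* 12 (2018), 530–554; earlier version arXiv:1505.04137.
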